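\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Ground states via volume growth]{Ground states on Cartan-Hadamard manifolds of unbounded curvature: a short proof via volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fetecau and Park proved that an aggregation-diffusion energy on a Cartan-Hadamard manifold has a ground state with prescribed centre of mass, provided the attractive potential outgrows a rate set by a lower bound on the curvature. We give a short proof of this theorem. The entropy is rewritten relative to an explicit probability measure built from the volumes of geodesic balls, after which Jensen's inequality and the direct method suffice. The argument needs no Hardy-Littlewood-Sobolev inequality, and it yields an existence criterion in terms of volume growth alone. We also give a short proof of the companion nonexistence theorem, under weaker hypotheses.
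\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with ground states of the free energy
\begin{equation}\label{eqn:energy}
E[\rho]=\int_M\rho(x)\log\rho(x)\dd x+\frac12\iint_{M\times M}W(x,y)\rho(x)\rho(y)\dd x\dd y
\end{equation}
on a Cartan-Hadamard manifold $M$. The unknown $\rho$ is a probability density with respect to the Riemannian volume, and $W(x,y)=h(d(x,y))$ is a non-decreasing function of the geodesic distance.

Formally, the Wasserstein gradient flow of $E$ is the aggregation-diffusion equation
\[
\partial_t\rho=\Delta\rho+\nabla\cdot\bigl(\rho\,\nabla(W*\rho)\bigr),\qquad W*\rho(x)=\int_MW(x,y)\rho(y)\dd y;
\]
see \cite{AGS2005} for the theory and \cite{CCY} for a survey with applications. Spreading the mass lowers the entropy, while concentrating it lowers the interaction energy. Negative curvature favours spreading, because more volume is available within a given distance. The question is how fast $h$ has to grow in order to compensate.

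In $\mathbb R^n$, Carrillo, Delgadino and Patacchini \cite{CDP} showed that the critical growth is logarithmic. Fetecau and Park treated Cartan-Hadamard manifolds, first under constant curvature bounds \cite{FP1} and then under bounds that may diverge at infinity \cite{FP2}. Nonlinear diffusion was later studied by Carrillo, Fetecau and Park \cite{CFP1,CFP2}.

The main theorem of \cite{FP2}, restated below as Theorem \ref{thm:exist}, assumes that the sectional curvatures at distance $\theta$ from a pole $o$ are at least $-c_m(\theta)$. It gives a ground state centred at $o$ when $h$ has a convex minorant that grows faster than $\theta\sqrt{c_m(\theta)}$. The proof in \cite{FP2}, which is the only one we know of, transfers the logarithmic Hardy-Littlewood-Sobolev (HLS) inequality from $\mathbb R^n$ to $M$. This creates a Jacobian term. Controlling that term takes a comparison theorem for variable curvature bounds, growth and convexity estimates for solutions of $\psi''=c_m\psi$, and a separate convergence lemma. The energy is then minimized over Wasserstein balls.

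We show that these steps can be bypassed. The starting point is that, whatever the curvature,
\[
\mathrm d\nu=\frac{\mathrm dx}{\bigl(1+|B_{d(o,x)}(o)|\bigr)^2}
\]
is a probability measure on $M$. The entropy relative to $\nu$ is non-negative and lower semi-continuous. It differs from the entropy in \eqref{eqn:energy} by a moment of $\rho$, which the interaction energy dominates. Hence a ground state exists as soon as the convex minorant outgrows $\theta+\log|B_\theta(o)|$ (Proposition \ref{prop:volume}). The lower curvature bound is used only once, to estimate $|B_\theta(o)|$ by the classical Bishop inequality. We also reprove the nonexistence theorem of \cite{FP2}, replacing its asymptotic ODE analysis by a Gr\"onwall argument.

Several ingredients come from earlier work. Bounding a convex moment by the interaction energy, through the Rauch and Jensen inequalities, is an idea of \cite{FP2}, isolated in \cite[Proposition 4.1]{CFP2}; compare Jensen's inequality for barycentres in \cite{Sturm}. The use of a superlinear moment to preserve the centre of mass is from \cite{FP1}, and the test densities for nonexistence are those of \cite{FP1,FP2}. Changing the reference measure in the entropy is a standard device on metric measure spaces \cite[Section 7.1]{AGS2014}, \cite[Section 4.1.1]{GMS}. The closest argument for an aggregation-diffusion energy is in \cite{CFP2}, where the fast diffusion entropy is bounded by a radial moment using a Carlson-Levin inequality. Our contribution is the choice of $\nu$, the resulting volume criterion, and the volume estimate of Lemma \ref{lem:volume}. We do not reprove the HLS inequality of \cite{FP2}, which is of independent interest. No result of \cite{FP1,FP2,CFP1,CFP2} is assumed in our proofs.

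Section \ref{sect:prelim} fixes the setting and lists the textbook facts that we use. Section \ref{sect:nonexist} treats nonexistence. Section \ref{sect:exist}, which is independent of Section \ref{sect:nonexist}, proves the main theorem.

\section{Assumptions and background}\label{sect:prelim}

\subsection{Assumptions and notations}
The standing hypotheses are those of \cite{FP2}.
\smallskip

\noindent(\textbf{M}) $M$ is a complete, simply connected Riemannian manifold of dimension $n$, whose sectional curvatures $\calK(x;\sigma)$ are non-positive.
\smallskip

\noindent(\textbf{W}) $W(x,y)=h(d(x,y))$, with $h:[0,\infty)\to[0,\infty)$ non-decreasing and lower semi-continuous.
\smallskip

Fix a pole $o\in M$. The map $\exp_o:T_oM\to M$ is a diffeomorphism, with inverse $\log_o$. We write $\theta_x=d(o,x)=|\log_ox|$. The volume of the geodesic ball $B_\theta(o)$ is $|B_\theta(o)|$, and that of the Euclidean unit ball is $\omega_n$.

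Let $\calP_{ac}(M)$ be the set of absolutely continuous probability measures on $M$, identified with their densities. The densities centred at $o$ form the set
\[
\calP_o(M)=\Bigl\{\rho\in\calP_{ac}(M):\int_M\theta_x\,\rho(x)\dd x<\infty,\quad\int_M(\log_ox)\,\rho(x)\dd x=0\Bigr\}.
\]
For a probability measure $\mu$ on $M$, put
\[
I[\mu]=\iint_{M\times M}h(d(x,y))\dd\mu(x)\dd\mu(y)\in[0,\infty].
\]
Thus $E[\rho]=\int_M\rho\log\rho\dd x+\frac12I[\rho]$, with the convention that $E[\rho]=\infty$ if $I[\rho]=\infty$. In the setting of Section \ref{sect:exist}, we will see that the entropy is well defined in $(-\infty,\infty]$ whenever $\rho\in\calP_o(M)$ and $I[\rho]<\infty$. A \emph{ground state} is a global minimizer with finite energy.

\subsection{Comparison theorems}
Given a unit vector $u\in T_oM$, let $\gamma(t)=\exp_o(tu)$. Define the linear map $\calA(t;u):u^\perp\to\gamma'(t)^\perp$ by $\calA(t;u)e=Y(t)$, where $Y$ is the Jacobi field along $\gamma$ with $Y(0)=0$ and $Y'(0)=e$. In polar coordinates about $o$, the volume element is
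\begin{equation}\label{eqn:polar}
\mathrm dx=|\det\calA(t;u)|\dd t\dd u,
\end{equation}
where $\mathrm du$ is the surface measure on the unit sphere, of total mass $n\omega_n$ \cite[Theorem III.3.1]{Chavel}. We need two classical comparisons with spaces of constant curvature.

\begin{theorem}[Rauch, Bishop]\label{thm:comparison}
Assume \textup{(\textbf{M})}.
\begin{enumerate}
\item[(i)] $|\log_ox-\log_oy|\le d(x,y)$ for all $x,y\in M$. In particular, $|B_R(o)|\ge\omega_nR^n$.
\item[(ii)] If $\calK\ge-\kappa^2$ on $B_R(o)$ for a constant $\kappa>0$, then $|\det\calA(t;u)|\le(\sinh(\kappa t)/\kappa)^{n-1}$ for $0<t<R$.
\end{enumerate}
\end{theorem}

See \cite[Chapter 10, Proposition 2.5]{doCarmo} for (i) and \cite[Theorem III.4.3]{Chavel} for (ii). Since $\sinh z\le ze^z$ for $z\ge0$, part (ii) and \eqref{eqn:polar} give
\begin{equation}\label{eqn:Bishop}
|B_R(o)|\le\omega_nR^ne^{(n-1)\kappa R}.
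\end{equation}

\subsection{Weak convergence and relative entropy}
The entropy of a probability measure $\mu$ relative to a probability measure $\nu$ is
\[
H(\mu|\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu
\]
if $\mu\ll\nu$, and $H(\mu|\nu)=\infty$ otherwise. By Jensen's inequality, $H(\mu|\nu)\ge0$. Weak convergence $\mu_k\rightharpoonup\mu$ is tested against bounded continuous functions. The following facts hold for probability measures on any Polish space.
\begin{enumerate}
\item[(F1)] A tight sequence has a subsequence that converges weakly to a probability measure \cite[Theorem 5.1]{Billingsley}.
\item[(F2)] If $\mu_k\rightharpoonup\mu$, then $\mu_k\otimes\mu_k\rightharpoonup\mu\otimes\mu$ \cite[Theorem 2.8]{Billingsley}, and $\int g\dd\mu\le\liminf_k\int g\dd\mu_k$ for every lower semi-continuous $g\ge0$ \cite[Lemma 5.1.7]{AGS2005}.
\item[(F3)] If $\mu_k\rightharpoonup\mu$, then $H(\mu|\nu)\le\liminf_kH(\mu_k|\nu)$ \cite[Lemma 1.4.3]{DE}.
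\end{enumerate}
By (F2), the functional $I$ is weakly lower semi-continuous.

\section{Nonexistence of a global minimizer}\label{sect:nonexist}

When the attraction is too weak, uniform densities on large balls drive the energy to $-\infty$.

\begin{theorem}[Nonexistence]\label{thm:nonexist}
Assume \textup{(\textbf{M})} and \textup{(\textbf{W})}. Suppose that $\calK(x;\sigma)\le-c_M(\theta_x)$ for all $x$ and $\sigma$, where $c_M$ is positive, continuous and non-decreasing. If
\begin{equation}\label{eqn:weak}
\liminf_{\theta\to\infty}\Bigl(h(\theta)-A\int_0^{\theta-\delta}\sqrt{c_M(t/2)}\dd t\Bigr)=-\infty
\end{equation}
for some $A\le n-1$ and $\delta>0$, then $E$ is unbounded below on $\calP_{ac}(M)$, and so has no ground state there.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{FP2}. That theorem requires $A<n-1$, a $\limsup$ in \eqref{eqn:weak}, and the conditions $\underline Dc_M>0$ and $\overline Dc_M/c_M^{3/2}\to0$ on the lower and upper derivatives of $c_M$. The first derivative condition makes $c_M$ increasing, and we do not need the second.
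\end{remark}

\begin{lemma}\label{lem:volume}
Under the curvature hypothesis of Theorem \ref{thm:nonexist}, let $G(t)=\int_0^t\sqrt{c_M(\tau)}\dd\tau$. Then
\[
|B_{t+2s}(o)|\ge n\omega_ns^ne^{(n-1)G(t)}\qquad\text{for all }t,s>0.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\sqrt{c_M}$. Take orthogonal unit vectors $u,e\in T_oM$, and set $Y(t)=\calA(t;u)e$ and $f=|Y|$. There are no conjugate points, so $f$ is smooth and positive for $t>0$, with $f(0)=0$ and $f'(0+)=1$. The Jacobi equation and $|f'|\le|Y'|$ give the usual inequality
\[
ff''=|Y'|^2-(f')^2+\langle Y'',Y\rangle\ge\kappa^2f^2.
\]
Hence $f'(t)\ge1+\int_0^t\kappa^2f$. In particular $f'>0$, and since $\kappa$ is non-decreasing, $\kappa(t)f(t)\ge\int_0^t\kappa f'$. Adding these two estimates shows that $F=f'+\kappa f$ satisfies
\[
F(t)\ge1+\int_0^t\kappa F.
\]
The right-hand side $P(t)$ obeys $P'\ge\kappa P$ and $P(0)=1$. Therefore $F\ge P\ge e^G$.

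On $[t,\infty)$ we have $f''\ge\kappa(t)^2f(t)$. Taylor's formula and $1+z^2/2\ge z$ yield
\[
f(t+s)\ge sf'(t)+\Bigl(1+\frac{s^2\kappa(t)^2}{2}\Bigr)f(t)\ge sF(t)\ge se^{G(t)}.
\]
As $f$ is increasing and $e$ is arbitrary, all $n-1$ singular values of $\calA(\tau;u)$ are at least $se^{G(t)}$ when $\tau\ge t+s$. Integrating \eqref{eqn:polar} over $t+s<\tau<t+2s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexist}]
For $R>\delta/2$, let $\rho_R$ be the uniform density on $B_R(o)$. Its entropy is $-\log|B_R(o)|$, and $I[\rho_R]\le h(2R)$. Lemma \ref{lem:volume}, with $t=R-\delta/2$ and $s=\delta/4$, gives
\[
E[\rho_R]\le-\log\bigl(n\omega_n(\delta/4)^n\bigr)+\frac12\Bigl(h(2R)-(n-1)\int_0^{2R-\delta}\sqrt{c_M(t/2)}\dd t\Bigr).
\]
By \eqref{eqn:weak}, the right-hand side is unbounded below as $R\to\infty$.
\end{proof}

\section{Existence of a global minimizer}\label{sect:exist}

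We now turn to the main theorem, which is \cite[Theorem 5.1]{FP2}.

\begin{theorem}[Existence]\label{thm:exist}
Assume \textup{(\textbf{M})} and \textup{(\textbf{W})}. Suppose that $-c_m(\theta_x)\le\calK(x;\sigma)\le0$ for all $x$ and $\sigma$, where $c_m$ is positive, continuous and non-decreasing. If $h\ge\phi$ for a convex function $\phi$ with
\begin{equation}\label{eqn:curv-cond}
\lim_{\theta\to\infty}\frac{\phi(\theta)}{\theta\sqrt{c_m(\theta)}}=\infty,
\end{equation}
then $E$ has a ground state in $\calP_o(M)$.
\end{theorem}

We derive it from a statement that involves no lower bound on the curvature.

\begin{proposition}[Volume growth criterion]\label{prop:volume}
Assume \textup{(\textbf{M})} and \textup{(\textbf{W})}, and write $v(\theta)=|B_\theta(o)|$. If $h\ge\phi$ for a convex function $\phi$ with
\begin{equation}\label{eqn:vol-cond}
\lim_{\theta\to\infty}\frac{\phi(\theta)}{\theta+\log(1+v(\theta))}=\infty,
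\end{equation}
then $E$ has a ground state in $\calP_o(M)$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by $\max\{\phi-|\phi(0)|,0\}$ preserves the hypotheses. So we may assume that $\phi\ge0$ and $\phi(0)=0$. By convexity, $\phi$ is then continuous and non-decreasing.
\smallskip

\emph{Step 1: the interaction controls a moment.} Let $\rho\in\calP_o(M)$ and $x\in M$. By Theorem \ref{thm:comparison}(i) and the centring condition,
\[
\int_Md(x,y)\rho(y)\dd y\ge\Bigl|\int_M(\log_ox-\log_oy)\rho(y)\dd y\Bigr|=\theta_x.
\]
Jensen's inequality then gives $\phi(\theta_x)\le\int_M\phi(d(x,y))\rho(y)\dd y$. Integrating against $\rho(x)$ and using $\phi\le h$, we obtain
\begin{equation}\label{eqn:moment}
\int_M\phi(\theta_x)\rho(x)\dd x\le I[\rho].
\end{equation}

\emph{Step 2: change of reference measure.} Define
\[
V(x)=2\log\bigl(1+v(\theta_x)\bigr),\qquad\mathrm d\nu=e^{-V}\dd x.
\]
The function $v$ is $C^1$ and increases from $0$ to $\infty$. In polar coordinates,
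\[
\nu(M)=\int_0^\infty\frac{v'(\theta)}{(1+v(\theta))^2}\dd\theta=1.
\]
By \eqref{eqn:vol-cond}, there is a constant $C$ such that $0\le V(x)\le\frac14\phi(\theta_x)+C$ on $M$. Let $\rho\in\calP_o(M)$ with $I[\rho]<\infty$. Then \eqref{eqn:moment} gives $\int_MV\rho\dd x\le\frac14I[\rho]+C<\infty$. Since $\rho\log\rho=\rho\log(\rho e^V)-V\rho$, the entropy of $\rho$ is well defined, and
\begin{equation}\label{eqn:split}
E[\rho]=H(\rho|\nu)-\int_MV\rho\dd x+\frac12I[\rho]\ \ge\ \frac14I[\rho]-C.
\end{equation}

\emph{Step 3: passage to the limit.} The image under $\exp_o$ of the uniform distribution on the unit ball of $T_oM$ belongs to $\calP_o(M)$. Its density is bounded and compactly supported, so its energy is finite. Together with \eqref{eqn:split}, this shows that $E_0=\inf_{\calP_o(M)}E$ is finite.

Take a minimizing sequence $\rho_k\in\calP_o(M)$ with finite energies. By \eqref{eqn:moment} and \eqref{eqn:split}, there is $L<\infty$ such that
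\[
\int_M\phi(\theta_x)\rho_k(x)\dd x\le L\qquad\text{for all }k.
\]
Closed balls are compact and $\phi(\theta)\to\infty$, so the sequence is tight. By (F1) we may assume that $\rho_k\rightharpoonup\mu$, and by (F2) we have $\int_M\phi(\theta_x)\dd\mu\le L$.

Let $f$ be continuous, with $f(x)/\phi(\theta_x)\to0$ as $\theta_x\to\infty$. For each $\varepsilon>0$, a cutoff splits $f$ into a compactly supported continuous function and a remainder bounded in absolute value by $\varepsilon\phi(\theta_x)$. The remainder contributes at most $\varepsilon L$ to the integral against $\mu$ or any $\rho_k$. Hence $f$ is $\mu$-integrable and $\int_Mf\rho_k\dd x\to\int_Mf\dd\mu$. By \eqref{eqn:vol-cond}, this applies to $\theta_x$, to the coordinates of $\log_ox$, and to $V$. Thus
\[
\int_M\theta_x\dd\mu<\infty,\qquad\int_M\log_ox\dd\mu=0,\qquad\int_MV\rho_k\dd x\to\int_MV\dd\mu<\infty.
\]
The other two terms in the identity \eqref{eqn:split} are lower semi-continuous, by (F2) and (F3). Therefore
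\[
H(\mu|\nu)-\int_MV\dd\mu+\frac12I[\mu]\le\lim_{k\to\infty}E[\rho_k]=E_0.
\]
In particular, $H(\mu|\nu)$ and $I[\mu]$ are finite. So $\mu$ has a density $\rho_0$, which lies in $\calP_o(M)$. By \eqref{eqn:split}, the left-hand side above equals $E[\rho_0]$, and hence $E[\rho_0]=E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
On $B_\theta(o)$ we have $\calK\ge-c_m(\theta)$, so \eqref{eqn:Bishop} gives
\[
v(\theta)\le\omega_n\theta^ne^{(n-1)\theta\sqrt{c_m(\theta)}}.
\]
Since $c_m(\theta)\ge c_m(0)>0$, it follows that $\theta+\log(1+v(\theta))=O\bigl(\theta\sqrt{c_m(\theta)}\bigr)$ as $\theta\to\infty$. Thus \eqref{eqn:curv-cond} implies \eqref{eqn:vol-cond}, and Proposition \ref{prop:volume} applies.
\end{proof}

\begin{remark}
Proposition \ref{prop:volume} also covers the two variants of Theorem \ref{thm:exist} given in \cite{FP2}.

(a) If $c_m$ is not monotone, the proof above works with $\max_{[0,\theta]}c_m$ in place of $c_m(\theta)$. This is \cite[Corollary 5.1]{FP2}.

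(b) In \cite[Remark 5.1]{FP2}, condition \eqref{eqn:curv-cond} is relaxed to $\phi(\theta)/\log(\psi_m(\theta)/\theta)\to\infty$, where $\psi_m''=c_m\psi_m$, $\psi_m(0)=0$ and $\psi_m'(0)=1$. To see that this implies \eqref{eqn:vol-cond}, consider the inequality
\[
g(t)\le t+\int_0^t(t-s)c_m(s)g(s)\dd s.
\]
The function $\psi_m$ satisfies it with equality. By Gr\"onwall's lemma applied to $(g-\psi_m)_+$, every continuous solution $g$ is therefore at most $\psi_m$.

One solution is $\sinh(\kappa t)/\kappa$ with $\kappa=\sqrt{c_m(0)}$. This shows that $\psi_m$ is positive for $t>0$, hence increasing, and that $\theta=O(\log(\psi_m(\theta)/\theta))$. Another solution is $|Y(t)|$, where $Y(t)=\calA(t;u)e$ and $|e|=1$, because the Jacobi equation and $-c_m\le\calK\le0$ give $|Y''|\le c_m|Y|$. Hence $|\det\calA|\le\psi_m^{n-1}$, and $v(\theta)\le n\omega_n\theta\,\psi_m(\theta)^{n-1}$. Altogether, $\theta+\log(1+v(\theta))=O(\log(\psi_m(\theta)/\theta))$.
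\end{remark}

\begin{example}
The volume criterion can apply when the curvature criterion does not. Let $b\ge0$ be a smooth integrable function on $[0,\infty)$ that vanishes near $0$, and let $\psi''=(1+b)\psi$, $\psi(0)=0$, $\psi'(0)=1$. The plane with metric $\mathrm d\theta^2+\psi(\theta)^2\,\mathrm d\alpha^2$ in polar coordinates is a Cartan-Hadamard surface of curvature $-1-b(\theta)$. From $(\psi+\psi')'\le(1+b)(\psi+\psi')$ we get $\psi(\theta)=O(e^\theta)$, and so $\log(1+v(\theta))=O(\theta)$. By Proposition \ref{prop:volume}, the potential $h(\theta)=\theta^p$ has a ground state in $\calP_o(M)$ for every $p>1$. Yet by giving $b$ tall, thin spikes, one can make $\max_{[0,\theta]}b$ grow exponentially, and then \eqref{eqn:curv-cond} fails for every $p$.
\end{example}

\end{document}
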